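\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\def\PP{\mathbb{P}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\DD{\mathbb{D}}
\def\mcO{\mathcal{O}}
\def\X{\mathcal{X}}
\def\Z{\mathcal{Z}}
\def\V{\mathcal{V}}
\def\Mod{\operatorname{Mod}}
\def\PMod{\operatorname{PMod}}
\def\Pic{\operatorname{Pic}}
\def\sT{\mathsf{T}}
\def\sH{\mathsf{H}}

\begin{document}

\title{Monodromy of Severi varieties on $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the topological monodromy of the Severi variety of $\delta$-nodal curves in the primitive class of a general $K3$ surface of genus $g$, for $\delta\leq g-4$. Up to isotopy, every orientation preserving homeomorphism of such a nodal curve is induced by a loop in the Severi variety. Equivalently, the Severi variety remains irreducible when its curves are endowed with an arbitrary topological marking. We deduce which systems of loops are vanishing cycles, and that the preimages of the nodes satisfy no linear relation on the normalization of a very general curve. The proof is by degeneration to Atiyah ruled surfaces.
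\end{abstract}

\maketitle

\section{Introduction.}

Given a complex polarized surface $(S,L)$, the integral curves in $|L|$ whose singularities are precisely $\delta$ nodes form the \emph{Severi variety} $V_\delta(S,L)$. The Severi problem asks whether any two of them can be deformed into each other. Harris \cite{Ha} answered it for the plane. For a general $K3$ surface it was first solved when $\delta$ is small with respect to the arithmetic genus $g$ (cf.\ \cite{CD} and the references therein), and then, in the primitive class, for all $\delta\leq g-4$ by Bruno and Lelli-Chiesa \cite{BLC}.

In applications one usually needs the irreducibility of a cover of the Severi variety, which parametrizes curves together with a node, a torsion line bundle, a theta characteristic, or the like. Harris' proof already uses such a statement for rational curves with ordered nodes. All questions of this kind are governed by one group. For $C\in V_\delta(S,L)$, let $\Sigma$ be the normalization of $C$ and $Z\subset\Sigma$ the set of $2\delta$ points lying over the nodes. We denote by $\Mod(C)$ the group of isotopy classes of orientation preserving homeomorphisms of $C$. It is an extension
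\begin{equation}\label{extension}
1\longrightarrow \PMod(\Sigma,Z)\longrightarrow \Mod(C)\longrightarrow (\ZZ/2)^\delta\rtimes \mathfrak S_\delta\longrightarrow 1,
\end{equation}
where $\PMod(\Sigma,Z)$ is the mapping class group of $\Sigma$ fixing $Z$ pointwise. Parallel transport defines the \emph{monodromy representation}
$$
\rho:\pi_1(V_\delta(S,L),C)\longrightarrow \Mod(C).
$$

\begin{question}\label{question}
What is the image of $\rho$? Which loops on $C$ are contracted when $C$ acquires further nodes?
\end{question}

For $\delta=0$ the second question is due to Donaldson \cite{Do}. In that case the action on homology was studied by Beauville \cite{Be}. The image of $\rho$ was investigated on toric surfaces by Cr\'etois--Lang \cite{CL} and Salter \cite{Sa}, and for sufficiently ample linear systems on simply connected surfaces by Banerjee--Salter \cite{BS}. We are not aware of an earlier answer in the primitive class of a $K3$ surface of arbitrary genus. We give one in the whole range covered by \cite{BLC}.

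\begin{thm}\label{main}
For a general $K3$ surface $Y$ with a primitive polarization $L$ of genus $g$, the following hold:
\begin{enumerate}
\item if $0\leq\delta\leq g-2$, then $V_\delta(Y,L)$ has an irreducible component on which the image of $\rho$ contains $\PMod(\Sigma,Z)$ and surjects onto $\mathfrak S_\delta$;
\item if $0\leq \delta\leq g-4$, then $\rho:\pi_1(V_\delta(Y,L),C)\to\Mod(C)$ is surjective.
\end{enumerate}
\end{thm}

For $\delta=g-4$, the Severi variety has dimension $4$, while $\Mod(C)$ is the fundamental group of a moduli stack of dimension $2g+1$. Let $\mathcal M_g^\delta$ denote the stack of irreducible $\delta$-nodal curves of arithmetic genus $g$. Part (2) has the following consequences.

\begin{cor}\label{cor}
Let $(Y,L)$ be as above and $0\leq\delta\leq g-4$.
\begin{enumerate}
\item For every connected covering space $\mathcal N\to\mathcal M_g^\delta$, finite or not, $V_\delta(Y,L)\times_{\mathcal M_g^\delta}\mathcal N$ is irreducible. In particular, the Severi variety of curves with a Teichm\"uller marking is irreducible.
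\item A system of $k$ disjoint simple closed curves in $\Sigma\setminus Z$ is contracted by a degeneration of $C$ to a $(\delta+k)$-nodal curve in $|L|$ if and only if its complement in $\Sigma$ is connected.
\item If $C\in V_\delta(Y,L)$ is very general, then $\omega_\Sigma$ and the $2\delta$ points of $Z$ are linearly independent in $\Pic(\Sigma)\otimes\mathbb Q$.
\end{enumerate}
\end{cor}

Part (1) of Theorem \ref{main} is independent of \cite{BLC}, whereas part (2) takes the irreducibility of $V_\delta(Y,L)$ as an input. We do not settle the Severi problem for $\delta>g-4$ or for multiples of $L$.

\subsection{Strategy and organization of the paper}
We specialize $(Y,L)$ to the elliptic $K3$ surface of Bryan and Leung \cite{BL}, on which every curve of the linear system is the union of a section and $g$ fibers. The nodes are then hidden in multiple fibers. They reappear when such a fiber $F$ is blown up in the total space of the family, the exceptional divisor being the Atiyah ruled surface over $F$. This use of Atiyah surfaces goes back to Chen \cite{Ch2}; see also \cite{Za,CCZ}. The limit curves on them are the spectral curves of the Calogero--Moser system \cite{Kr,TV}.

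Section \ref{atiyah} describes these curves in two situations where all the nodes can be located. If $F$ is nodal, they have equation $z\,p(v)=p(v+1)$ for a polynomial $p$, as in \cite{DP}, and a string of $\delta+1$ consecutive roots of $p$ produces $\delta$ nodes. If $F$ is a rectangular torus, the same string becomes an elliptic curve on which all the preimages of the nodes lie on one real circle. In Section \ref{degeneration} we explain how paths of such curves lift to a general $K3$ surface.

The main step is in Section \ref{pure}. We add one root $r$ to the string and let it turn around the other roots. Each turn gives a product of two Dehn twists, except at the end of the string, where it gives a single one. Sending $r$ to infinity turns the corresponding handle into a fiber of the elliptic fibration, whose monodromy allows us to separate the factors of these products one after the other. A last twist comes from the real picture. In Section \ref{full} we produce the permutations of $Z$ and prove Corollary \ref{cor}.

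\subsection{Preliminaries on Severi varieties and mapping class groups}
If $(Y,L)$ is general, all curves in $|L|$ are integral. We will use the following two results.

\begin{prop}[cf.\ \cite{Ch1,DS}]\label{known}
For a general primitively polarized $(Y,L)$ and $0\leq\delta\leq g$, the variety $V_\delta(Y,L)$ is nonempty and smooth of dimension $g-\delta$. The nodes of a nodal curve in $|L|$ can be smoothed independently.
\end{prop}

\begin{thm}[{\cite[Thm.~1.2]{BLC}}]\label{irreducible}
For a general primitively polarized $(Y,L)$ and $0\leq\delta\leq g-4$, the variety $V_\delta(Y,L)$ is irreducible.
\end{thm}

By \cite{Ve}, the Severi varieties form a topologically locally trivial family over a dense Zariski open subset of the moduli space of polarized $K3$ surfaces. It is thus enough to prove Theorem \ref{main} for one surface in this subset, which we may shrink at will.

For a compact oriented surface $N$ with finitely many marked interior points, $\PMod(N)$ is the mapping class group fixing the boundary and the marked points pointwise. The Dehn twist about a curve $a$ is denoted by $T_a$. When $N$ is a subsurface of $\Sigma$, it is marked by $Z\cap N$, and we say that a subgroup of $\Mod(C)$ \emph{contains} $\PMod(N)$ if it contains its image. A \emph{hole} is a marked point or a boundary circle. The next two lemmas are variants of standard facts, for which we refer to \cite[Ch.~4]{FM}.

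\begin{lem}\label{attach}
Let $N_0$ be connected of positive genus, and let $N$ be obtained by gluing surfaces $B_1,\dots,B_k$ along disjoint segments of $\partial N_0$. Assume that each $B_i$ is a disc with one hole, that is, a once marked disc or an annulus. For every $i$, choose a simple nonseparating loop $\gamma_i$ in $N_0$ based at the $i$-th segment. Then $\PMod(N)$ is generated by $\PMod(N_0)$, the twists about the new boundary circles, and the maps pushing the hole of $B_i$ along $\gamma_i$.
\end{lem}

\begin{proof}
By induction we may assume $k=1$. The Birman exact sequence shows that $\PMod(N)$ is generated by $\PMod(N_0)$, the twist about the hole, and the pushes along all loops in the complement of the marked points of $N_0$. As the genus is positive, these loops are products of simple nonseparating ones. The latter form a single orbit under $\PMod(N_0)$, up to inversion.
\end{proof}

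\begin{lem}\label{close}
Let $N$ be connected of genus at least $2$, and let $a_0,\dots,a_k$, with $k\geq 0$, be disjoint nonseparating curves such that $a_{i-1}$ and $a_i$ bound a once marked annulus. Let $N'$ be obtained by cutting $N$ along these curves and discarding the annuli. If a simple closed curve $b$ crosses each $a_i$ exactly once, then $\PMod(N)$ is generated by $\PMod(N')$, $T_{a_0},\dots,T_{a_k}$ and $T_b$.
\end{lem}

\begin{proof}
The group $\PMod(N)$ is generated by the twists about the following curves (cf.\ \cite[\S 4.4.4]{FM}): disjoint nonseparating curves cutting out a row of annuli, one around each hole of $N$; a curve crossing each of them once; and further curves disjoint from the row. We extend our row inside $N'$ until it includes all the holes, keeping the condition on $b$. By the change of coordinates principle, the extended row and $b$ are part of such a system of generators. All its curves other than $b$ and the $a_i$ lie in $N'$.
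\end{proof}

\section{Atiyah surfaces and their Severi varieties}\label{atiyah}

Let $F$ be a smooth or nodal integral curve of arithmetic genus $1$, with a smooth point $o$. The \emph{Atiyah surface} $P\to F$ is the projectivization of the nonsplit extension of $\mcO_F$ by $\mcO_F$. It has a section $D$ with trivial normal bundle, and $P\setminus D$ is a nontrivial $\mcO_F$-torsor. Let $R$ be the fiber over $o$, and set
$$
A_n:=\{C\in|nD+R|\ \text{ s.t. } D\not\subset C\}.
$$

\begin{lem}\label{linear}
For $n\geq0$ the line bundle $\mcO_P(nD+R)$ has $n+1$ independent sections and no higher cohomology. The variety $A_n$ is an affine space of dimension $n$, and its members have arithmetic genus $n$ and meet $D$ transversally at the single point over $o$. If $F$ is smooth, they are integral, and their nodes can be smoothed independently in $A_n$.
\end{lem}

\begin{proof}
The direct image of $\mcO_P(nD+R)$ on $F$ has a filtration with $n+1$ quotients isomorphic to $\mcO_F(o)$, and the restriction to $D$ is $\mcO_F(o)$. Together with $\omega_P\simeq\mcO_P(-2D)$, this gives the first two assertions.

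Let $F$ be smooth. If $C\in A_n$ were not integral, one of its components would be disjoint from $D$, and the torsor would become trivial on a finite cover of $F$. Taking the trace shows that this is impossible. Finally, the tangent space $H^0(P,\mcO_P((n-1)D+R))$ of $A_n$ restricts isomorphically onto $H^0(C,\omega_C(D))=H^0(C,\omega_C)$, and the nodes of an integral curve impose independent conditions on $\omega_C$.
\end{proof}

\subsection{Curves over a nodal fiber}
Assume that $F$ is obtained from $\PP^1$, with coordinate $z$, by identifying $0$ and $\infty$, and that $o=1$. The torsor is trivial on $\PP^1$. After rescaling the fiber coordinate $v$, we thus obtain $P\setminus D$ from $\PP^1\times\CC$ by the identification $(\infty,v)\sim(0,v-1)$. A section of $\mcO_P(nD+R)$ is a function $(z\,p(v)-q(v))/(z-1)$, with $p$ and $q$ of degree at most $n$, which respects this identification; that is, $q(v)=p(v+1)$. Hence $A_n$ consists of the curves
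\begin{equation}\label{trig}
C_p:\quad z\,p(v)=p(v+1),\qquad p\text{ monic of degree }n.
\end{equation}
A simple root $r$ of $p$ gives a node of $C_p$ at $(\infty,r)\sim(0,r-1)$, near which $C_p\to F$ is a local isomorphism. We call it the \emph{root node} of $r$.

We fix $\delta\geq0$ and set
$$
p_0(v):=v(v-1)\cdots(v-\delta).
$$

\begin{lem}\label{chain}
Let $p=p_0$, or $p=(v-r)p_0$ with $r\notin\{-1,0,\dots,\delta+1\}$. Then $C_p$ is a nodal curve, union of the lines $\Lambda_k=\{v=k\}$, $0\leq k\leq\delta-1$, and of a curve $M$ normalized by the $v$-line. Its nodes are the following:
\begin{itemize}
\item[(i)] the root nodes of $0,\dots,\delta$, which link $\Lambda_0,\dots,\Lambda_{\delta-1}$ in a chain joining the points $v=-1$ and $v=\delta$ of $M$;
\item[(ii)] for $0\leq k\leq\delta-1$, a node $\nu_k$ where $\Lambda_k$ crosses $M$ at $v=k$;
\item[(iii)] in the second case, the root node of $r$, which identifies the points $v=r$ and $v=r-1$ of $M$.
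\end{itemize}
The nodes $\nu_0,\dots,\nu_{\delta-1}$ can be smoothed independently by varying $p$.
\end{lem}

\begin{proof}
The common roots of $p(v)$ and $p(v+1)$ are $0,\dots,\delta-1$. The residual curve $M$ is the graph of
$$
z=\frac{v+1}{v-\delta},\qquad\text{respectively}\qquad z=\frac{(v+1)(v-r+1)}{(v-\delta)(v-r)},
$$
and (i)--(iii) follow. Move the roots $0,\dots,\delta$ to $r_0,\dots,r_\delta$. Near $\nu_k$, equation \eqref{trig} takes the form $(v-r_k)(zU-1)=r_k+1-r_{k+1}$, where $U$ is a unit not depending on $z$. So $r_k+1-r_{k+1}$ is a smoothing parameter for $\nu_k$.
\end{proof}

\subsection{Elliptic curves over a smooth fiber}
Let now $F=\CC/(\ZZ+\tau\ZZ)$ and $o=0$. We consider the isogeny $E:=\CC/(n\ZZ+\tau\ZZ)\to F$, and write the points of $E$ as $n\alpha+\tau\beta$ with $(\alpha,\beta)\in(\RR/\ZZ)^2$. For general $\tau$, the nodality of the curves below is a special case of \cite[Prop.~2.2]{CCZ}; what we need is the position of the nodes.

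\begin{lem}\label{real}
Up to translation in the fibers of $P\setminus D$, there is a unique curve $\Gamma_\tau\in A_n$ whose normalization is $E\to F$, with the origin mapping to $D$.
\begin{itemize}
\item[(i)] If $\tau$ is purely imaginary, then $\Gamma_\tau$ is nodal. The preimages of its $n-1$ nodes lie on the circle $\beta=1/2$ and are symmetric under $\alpha\mapsto-\alpha$.
\item[(ii)] If $\operatorname{Im}\tau\gg0$, then $\Gamma_\tau$ is nodal. As $\operatorname{Im}\tau\to\infty$ with $\operatorname{Re}\tau$ bounded, the preimages of its nodes tend to the points $(\alpha,\beta)=(\pm\frac14-\frac j{2n},\frac12)$, $1\leq j\leq n-1$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\varphi(\xi)=\zeta(\xi)-c\,\xi$, where $\zeta$ is the Weierstrass function of $E$ and $c$ is chosen so that $n$ is a period. Then $\varphi(\xi+\tau)=\varphi(\xi)-2\pi i/n$. We may present $P\setminus D$ as the quotient of $\CC^2$ by
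$$
(\xi,v)\mapsto(\xi+1,v),\qquad(\xi,v)\mapsto(\xi+\tau,v-2\pi i/n).
$$
The graph of $\varphi$ defines $\Gamma_\tau$. It is unique up to translation because an elliptic function with at most one simple pole is constant. The curve is immersed, and its singular points come from the zeros of the functions
$$
\varphi_j(\xi):=\varphi(\xi+j)-\varphi(\xi),\qquad 1\leq j\leq n-1.
$$
Each $\varphi_j$ is elliptic of degree $2$ on $E$. If these $2n-2$ zeros are simple and distinct, then $\Gamma_\tau$ is nodal.

Let $\tau$ be purely imaginary. On the circle $\beta=1/2$ the function $\wp$ is real and has exactly two critical points. Hence $\varphi'=-\wp-c$, which has mean zero there, is real and vanishes exactly twice. Up to an additive constant, $\varphi$ is thus real on the circle and takes each value at most twice. Each $\varphi_j$ is real with mean zero on the circle, so its two zeros are distinct and lie on it. A common zero of $\varphi_j$ and $\varphi_{j'}$ with $j\neq j'$ would give a value taken three times. The symmetry holds because $\varphi$ is odd, and (i) follows.

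For (ii), set $q=e^{\pi i\tau/n}$. The classical expansion
$$
\varphi\Big(\frac\tau2+n\alpha\Big)=\mathrm{const}+\frac{4\pi}{n}\sum_{k\geq1}\frac{q^k}{1-q^{2k}}\sin 2\pi k\alpha
$$
shows that the zeros of $\varphi_j$ tend to those of $\sin2\pi(\alpha+j/n)-\sin2\pi\alpha$. These are the $2n-2$ distinct points in the statement.
\end{proof}

\section{Degeneration to Atiyah surfaces}\label{degeneration}

Let $X\to\PP^1$ be an elliptic $K3$ surface with a section $\sigma$ and $24$ nodal fibers. We write $F_t$ for the fiber over $t$, with origin $\sigma\cap F_t$. The monodromy group of the fibration is $SL_2(\ZZ)$ (cf.\ \cite{Mo}). For $l\geq0$ one has $|\sigma+lF|=\sigma+|lF|$, and $\mcO_X(\sigma+lF)$ has no higher cohomology.

The class $L_0=\sigma+gF$ is primitive of genus $g$ and is not proportional to $F$. We choose a deformation $(\X,\mathcal L)\to\DD$ of $(X,L_0)$, over a disc with coordinate $s$, in which the class of $F$ does not extend to first order. We may assume that the fibers $(X_s,L_s)$ with $s\neq0$ are general. Then their Severi varieties form a locally trivial fibration $\V\to\DD^*$.

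For $C\in V_\delta(X_s,L_s)$, we denote by $G\subset\Mod(C)$ the image of $\rho$. By local triviality, parallel transport along any path in $\V$ preserves these groups. We may therefore change the base curve, and the value of $s$, as long as we keep track of the subsurfaces involved.

\subsection{Limit linear systems}
No fiber $F_t$ extends to first order in $\X$. Thus its normal bundle in $\X$ is the nonsplit extension of $\mcO_{F_t}$ by itself, and blowing up $F_t$ replaces $X$ by $X\cup P_t$. Here the Atiyah surface $P_t$ over $F_t$ is glued to $X$ along $D\simeq F_t$.

Fix positive integers $n_1,\dots,n_k$ with $l:=g-\sum n_i\geq0$. We blow up $k$ distinct fibers $F_{t_1},\dots,F_{t_k}$ and twist $\mathcal L$ by $-\sum n_iP_{t_i}$. We do this in a family, with $t_1,\dots,t_k$ as additional parameters. For $s=0$, the twisted line bundle restricts to $\sigma+lF$ on $X$ and to $n_iD+R$ on $P_{t_i}$. By Lemma \ref{linear}, the restriction sequence to $X$ shows that it has $l+1+\sum n_i=g+1$ independent sections and no higher cohomology.

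Its linear systems therefore form a $\PP^g$-bundle over the space of parameters $(s,t_1,\dots,t_k)$. The fiber is $|L_s|$ for $s\neq0$. For $s=0$ it contains as an open subset the family of curves
\begin{equation}\label{limit}
\sigma+F_{w_1}+\dots+F_{w_l}+C_1+\dots+C_k,
\end{equation}
where $C_i\subset P_{t_i}$ belongs to $A_{n_i}$, and the points $t_i,w_j\in\PP^1$ are distinct.

\subsection{Lifting of paths}
We call a curve \eqref{limit} \emph{admissible} if it is nodal and is endowed with $\delta$ \emph{assigned} nodes of the $C_i$, which can be smoothed independently in $\prod A_{n_i}$. Near such a curve, let $\Z$ be the locus in the $\PP^g$-bundle where the assigned nodes persist. It is smooth over the space of parameters $(s,t_1,\dots,t_k)$. We write $\Z_s$ for its slice at a fixed value of $s$.

If $s\neq0$, a general curve in $\Z_s$ belongs to $V_\delta(X_s,L_s)$ by Proposition \ref{known}. Its normalization $\Sigma$ is obtained from the admissible curve by separating the branches at the assigned nodes, which gives the set $Z$, and by replacing every other node with an annulus. We call the core of this annulus the \emph{neck} of the node.

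\begin{lem}\label{lift}
The following hold true:
\begin{itemize}
\item[(i)] For small $s\neq0$, every path, respectively loop, of admissible curves can be approximated by a path, respectively loop, in $V_\delta(X_s,L_s)$.
\item[(ii)] Consider an unassigned node of an admissible curve which is either a root node or the node of a fiber $F_{w_j}$. Then the twist about its neck belongs to $G$.
\end{itemize}
\end{lem}

\begin{proof}
Point (i) holds because $\Z\to\DD$ is a submersion, and the curves with additional nodes form a proper analytic subset of $\Z_s$.

A node as in (ii) is smoothed by moving the corresponding $t_i$ or $w_j$. Its smoothing parameter is therefore not identically zero on $\Z_0$, and so it has zeros on $\Z_s$ for all small $s$. Such a zero is a nodal curve in $|L_s|$ on which both this node and the assigned ones persist. By Proposition \ref{known}, there is a small loop in $V_\delta(X_s,L_s)$ that winds only around the divisor where this node persists. Its monodromy is the required twist.
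\end{proof}

\section{Pure monodromy on a general $K3$ surface}\label{pure}

From now on we set $h:=g-\delta$ and assume $h\geq2$. We suppose that $F_0$ is nodal, and start from the admissible curve
$$
C_0:=\sigma+F_{w_1}+\dots+F_{w_{h-1}}+C_{p_0},
$$
where the $F_{w_j}$ are general fibers, $C_{p_0}\subset P_0$, and the assigned nodes are $\nu_0,\dots,\nu_{\delta-1}$. Let $V^\circ$ be the component of $V_\delta(X_s,L_s)$ that contains the nearby curves.

The surface $\Sigma$ is the union of the following pieces:
\begin{itemize}
\item a sphere with $h$ boundary circles, coming from $\sigma$;
\item one-holed tori $\sH_1,\dots,\sH_{h-1}$, coming from the fibers $F_{w_j}$;
\item a one-holed torus $\sT$, coming from $C_{p_0}$, which contains all of $Z$.
\end{itemize}
Let $a_0,\dots,a_\delta\subset\sT$ be the necks of the root nodes. The curves $a_k$ and $a_{k+1}$ bound the once marked annulus that comes from $\Lambda_k$. The remaining $\delta$ points of $Z$ lie in the part that comes from $M$.

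\begin{lem}\label{first}
The group $G$ contains the twists $T_{a_0},\dots,T_{a_\delta}$, the groups $\PMod(\sH_j)$, and the twist about a curve $b\subset\sT$ that crosses each $a_k$ exactly once.
\end{lem}

\begin{proof}
The first assertion is Lemma \ref{lift}(ii). Moving $w_j$ to a nodal fiber other than $F_0$, we obtain in the same way the twist about a nonseparating curve of $\sH_j$. The loops of $w_j$ give elements of $G$ that preserve $\sH_j$ and act on its homology through all of $SL_2(\ZZ)$. They thus permute its nonseparating curves transitively, and the second assertion follows.

We now move $t=t_1$ away from $0$, keeping the assigned nodes, and set $n=\delta+1$. The curve $C_{p_0}$ becomes an integral curve of geometric genus $1$ in $A_n$. The vanishing cycle of $F_t$ lifts to the $n$ closed curves $a_k$. We choose $t$ so that $F_t=\CC/(\ZZ+\tau\ZZ)$, with $\tau$ purely imaginary and small, and with $\tau$ representing the vanishing cycle. Then our curve is $\Gamma_\tau$. In the coordinates of Lemma \ref{real}, the torus $\sT$ is the complement of a small disc around the origin of $E$, and the $a_k$ are circles $\alpha=\mathrm{const}$.

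Let $\tau$ move up the imaginary axis until $\operatorname{Im}\tau\gg0$, and then along the segment from $\tau$ to $\tau+n$. By Lemma \ref{real}, the curves $\Gamma_\tau$ are nodal on a neighborhood of this path. The $j$-map of the fibration is finite. Hence, after a small perturbation, the path is induced by a path of $t$ avoiding the $w_j$. The segment corresponds to $n$ turns around a nodal fiber. Closing it up by a translation in the fibers of $P_t$, we get a loop of admissible curves, and thus an element $f\in G$ preserving $\sT$.

Along the imaginary axis, the marked points move symmetrically on the circle $\beta=1/2$ without colliding. So the $a_k$ remain circles $\alpha=\mathrm{const}$. Along the segment, the coordinates $(\alpha,\beta)$ of the marked points are almost constant by Lemma \ref{real}(ii). Therefore $f^{\pm1}$ acts on $E$, marked by $Z$ and the origin, as the shear
\begin{equation}\label{shear}
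(\alpha,\beta)\longmapsto(\alpha+\beta,\beta).
\end{equation}
The image $b$ of $a_0$ under the shear crosses every circle $\alpha=\mathrm{const}$ exactly once, and $T_b$ is conjugate to $T_{a_0}$ by $f^{\pm1}$.
\end{proof}

We choose arcs in $\PP^1$ from $0$ to $w_1,\dots,w_{h-1}$, meeting only at $0$. They determine disjoint bands in $\Sigma$ that join $\sT$ to the $\sH_j$. Let $N_j$ be the union of $\sT$, $\sH_j$ and the $j$-th band. It has genus $2$ and one boundary circle. In order to study $N_1$, we use the admissible curves
$$
C(r):=\sigma+F_{w_2}+\dots+F_{w_{h-1}}+C_{(v-r)p_0},\qquad r\notin\{-1,0,\dots,\delta+1\},
$$
whose assigned nodes are again $\nu_0,\dots,\nu_{\delta-1}$.

\begin{lem}\label{corner}
For $|r|\gg0$, there is a path in $\V$ from the curves near $C_0$ to the curves near $C(r)$, whose parallel transport carries:
\begin{itemize}
\item[(i)] $N_1$ to the subsurface coming from $C_{(v-r)p_0}$;
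\item[(ii)] $a_k$ to the neck of the root node of $k$, for $0\leq k\leq\delta$;
\item[(iii)] $\sH_1$ to the handle formed by a disc around the segment $[r-1,r]$ of the $v$-line and by the annulus of the root node of $r$.
\end{itemize}
\end{lem}

\begin{proof}
We construct a family in which both $C_0$ and $C(r)$ specialize to the same nodal curve. Make the base change $s=\varepsilon u$. Let $w$ denote local extensions to $\X$ of the coordinate of $\PP^1$; they are well defined modulo $s$. Over the space of parameters $(t,\varepsilon,u)$, the ideals
$$
I=(w-t,\varepsilon),\qquad J=(w-t,s)
$$
are thus well defined. We blow up $IJ$, obtaining a flat family of surfaces, and twist $\mathcal L$ by the invertible ideal generated by $IJ^{\delta+1}$.

Where $\varepsilon\neq0$, this is the construction of Section \ref{degeneration} with $n_1=\delta+1$. Where $u\neq0$, it is the same construction with $n_1=\delta+2$. For $\varepsilon=u=0$ the fiber is the chain
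$$
X\cup(F_t\times\PP^1)\cup P_t.
$$
The fiber coordinates on the last two components are $\mu=(w-t)/\varepsilon$ and $\mu/u$. The middle component is a product because $\mu$ is well defined modulo $u$. The line bundle restricts to $\sigma+(h-2)F$, to $\mcO_{F_t}(o)\boxtimes\mcO(1)$ and to $(\delta+1)D+R$. Restricting to one component at a time, we find $(h-1)+1+(\delta+1)=g+1$ sections and no higher cohomology. So the linear systems form again a $\PP^g$-bundle.

Over $t=\varepsilon=u=0$, consider the nodal curve
$$
C_\infty:=\sigma+F_{w_2}+\dots+F_{w_{h-1}}+(\{o\}\times\PP^1)+(F_0\times\{1\})+C_{p_0}.
$$
By Lemma \ref{chain}, the locus $\Z$ near $C_\infty$ where the nodes $\nu_k$ persist is smooth over the space of parameters. We look at two of its slices.

The slice $t=u=0$, $\varepsilon\neq0$ contains the curves $C_0$ with $w_1=\varepsilon$. We reach them by moving $w_1$ along the first arc. Here $F_0\times\{1\}$ becomes the fiber $F_{w_1}$, and $\{o\}\times\PP^1$ becomes a small disc in $\sigma$ containing $0$ and $w_1$.

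On the slice $t=\varepsilon=0$, $u\neq0$ we find curves \eqref{trig} of degree $\delta+2$. Their polynomial has $\delta+1$ consecutive roots, because the $\nu_k$ persist. It has one more root $r$, of the order of $1/u$, whose root node specializes to the node of $F_0\times\{1\}$. Up to a translation of $v$, these are the curves $C(r)$.

Any path in $\Z$ between the two regions, lying over $\V$, preserves the necks of $C_\infty$. It therefore has properties (i)--(iii).
\end{proof}

\begin{prop}\label{key}
The group $G$ contains $\PMod(N_j)$ for $1\leq j\leq h-1$.
\end{prop}

\begin{proof}
We may assume $j=1$. By Lemma \ref{corner} we can work near $C(r_*)$, with $r_*$ large on the positive imaginary axis. Let $N'$ be obtained from $N_1$ by cutting along $a_0,\dots,a_\delta$ and discarding the once marked annuli. By Lemma \ref{chain}, the surface $N'$ is a large disc in the $v$-line with the following features:
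\begin{itemize}
\item a tube joining $r_*-1$ to $r_*$, whose neck we call $a$;
\item a hole at each of the integers $-1,0,\dots,\delta$. The two extreme holes are the boundary circles $a_0$ and $a_\delta$, and the others are points of $Z$.
\end{itemize}
We enlarge $\sH_1$ by an isotopy, so that it consists of the tube and of a large rectangle in the upper half plane. Then $N'$ is obtained from $\sH_1$ by attaching disjoint discs $B_{-1},\dots,B_\delta$ along the lower side of the rectangle, where $B_k$ contains the hole $k$.

Let $x_k$ be the boundary of a thin neighborhood of the segment from $r_*$ to $k$, and define $y_k$ in the same way for the segment from $r_*-1$ to $k$. Both curves are isotopic into $\sH_1\cup B_k$. Up to a twist about the hole, $T_{x_k}T_a^{-1}$ pushes the hole $k$ along a simple nonseparating loop of $\sH_1$. Lemmas \ref{attach} and \ref{first} therefore give the implications
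\begin{equation}\label{step}
T_{x_k}\in G\ \Longrightarrow\ G\supset\PMod(\sH_1\cup B_k)\ \Longrightarrow\ T_{y_k}\in G.
\end{equation}

For $-1\leq k\leq\delta$, let $r$ travel from $r_*$ straight towards $k$, turn once around $k$, and come back. This is a loop of admissible curves, and Lemma \ref{lift} yields an element $f_k\in G$. Along the loop the dual graph is constant, and $M$ is the only component whose special points move. At $r=k$ the point $r$ collides with the hole $k$. If $k\geq0$, the point $r-1$ collides at the same time with the hole $k-1$. There are no other collisions. Hence, up to inversion,
\begin{equation}\label{products}
f_{-1}=T_{x_{-1}}\,m_{-1},\qquad f_k=T_{x_k}T_{y_{k-1}}\,m_k\quad(0\leq k\leq\delta),
\end{equation}
where each $m_k$ is a product of powers of twists about necks.

The necks of the nodes lying on $\sigma$ do not occur in $m_k$. Indeed, the lift of the small circle around $k$ lies in a small ball of the $\PP^g$-bundle at a fixed $s\neq0$. These nodes are separating and all curves in $|L_s|$ are integral, so their smoothing parameters do not vanish on the ball. The family is thus topologically trivial around their necks. It follows that $m_k$ involves only $a,a_0,\dots,a_\delta$, and belongs to $G$.

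Now \eqref{products} gives $T_{x_{-1}}\in G$. If $T_{x_{k-1}}\in G$, then $T_{y_{k-1}}\in G$ by \eqref{step}, and so $T_{x_k}\in G$ by \eqref{products}. Thus $G$ contains all the twists $T_{x_k}$, and Lemma \ref{attach} shows that it contains $\PMod(N')$. By Lemma \ref{first} it also contains $T_{a_0},\dots,T_{a_\delta}$ and $T_b$. We conclude by Lemma \ref{close}.
\end{proof}

\begin{thm}\label{puremonodromy}
For $0\leq\delta\leq g-2$, the monodromy group of $V^\circ$ contains $\PMod(\Sigma,Z)$.
\end{thm}

\begin{proof}
Set $\Sigma_j:=N_1\cup\dots\cup N_j$. We prove by induction that $G$ contains $\PMod(\Sigma_j)$. The case $j=1$ is Proposition \ref{key}.

For $j\geq2$, choose curves $c,c'\subset\sH_j$ that cross once, and let $\Sigma_j'$ be the result of cutting $\Sigma_j$ along $c$. Up to isotopy, $\Sigma'_j$ is obtained from $\Sigma_{j-1}$ by attaching two annuli along segments of $\partial\sT$. The twist $T_c$ and the pushes of the two new holes along nonseparating loops of $\sT$ are supported in $N_j$. They belong to $G$ by Proposition \ref{key}. Hence $G$ contains $\PMod(\Sigma_j')$ by Lemma \ref{attach}. Since $T_{c'}\in G$, Lemma \ref{close} with $k=0$ shows that $G$ contains $\PMod(\Sigma_j)$.

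The complement of $\Sigma_{h-1}$ in $\Sigma$ is a disc without marked points, and the statement follows.
\end{proof}

\section{Full monodromy on a general $K3$ surface}\label{full}

In view of \eqref{extension}, it remains to determine how $G$ permutes the points of $Z$.

\begin{prop}\label{symmetric}
For $0\leq\delta\leq g-2$, the monodromy group of $V^\circ$ surjects onto $\mathfrak S_\delta$.
\end{prop}

\begin{proof}
We fix $1\leq k\leq\delta-1$ and construct a loop that exchanges $\nu_{k-1}$ and $\nu_k$ and fixes the other assigned nodes. As $r\to k$, these two nodes of $C(r)$ tend to the point $O:=(\infty,k)\sim(0,k-1)$.

Consider the following deformations of the polynomial $(v-k)p_0$:
$$
p(v)=\big((v-k)^2-d\big)\prod_{0\leq j<k}(v-j-\lambda)\prod_{k<j\leq\delta}(v-j-\lambda').
$$
They preserve the nodes $\nu_j$ with $j\neq k-1,k$. These nodes impose independent conditions, by the proof of Lemma \ref{chain}. We can thus extend the family to the surfaces $P_t$, for small $t$, preserving them. We obtain a smooth germ $W$ with coordinates $(d,\lambda,\lambda',t)$.

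Near the node of $F_0$, write $F_t=\{xy=t\}$, where on $F_0$ the functions $x$ and $y$ are local coordinates at $z=\infty$ and $z=0$. Near $O$, the curves of $W$ are double covers of $F_t$; let $\Delta$ be the discriminant. For $t=0$, their equations over the two branches of $F_0$ are
$$
\bar v^2-d=x(\bar v-\lambda')\,U,\qquad \bar v^2-d=y(\bar v-\lambda)\,U'.
$$
Here $\bar v$ is the fiber coordinate centered at $O$, and $U,U'$ are units. At the origin of $W$, the function $\Delta$ thus has a double zero on each branch. The quotient of the local ring by $\Delta$ is then free over $\mcO_W$, with basis $1,x,y,y^2$. Expressing $x^2$ in this basis, we find that up to a unit
$$
\Delta=x^2+c_1x+c_0+c_{-1}y+c_{-2}y^2,
$$
with $c_i\in\mcO_W$ and $c_{-2}$ invertible. For $t=0$ and to first order, $c_0$ is a nonzero multiple of $d$. Modulo $d$, the functions $c_1$ and $c_{-1}$ are nonzero multiples of $\lambda'$ and $\lambda$, respectively. Hence $(c_1,c_0,c_{-1},t)$ are coordinates on $W$.

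For each square root $\gamma$ of $c_{-2}$, the equations
$$
c_1=2e,\qquad c_0=e^2+2\gamma t,\qquad c_{-1}=2e\gamma
$$
therefore define a smooth surface in $W$ with coordinates $(e,t)$. On this surface $\Delta=(x+e+\gamma y)^2$. For $r$ near $k$, the curve $C_{(v-r)p_0}$ splits into two sheets near $O$. After a translation of $v$, it thus lies on one of these two surfaces.

At a general point of that surface, the two sheets cross transversally over the two roots of $x^2+ex+\gamma t$. These crossings are the continuations of $\nu_{k-1}$ and $\nu_k$. They are exchanged by a small loop around the smooth curve $e^2=4\gamma t$, taken at a point with $t\neq0$. Adding $\sigma+F_{w_2}+\dots+F_{w_{h-1}}$, we get a loop of admissible curves by Lemma \ref{linear}. It lifts to $V^\circ$ by Lemma \ref{lift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Theorem \ref{puremonodromy} together with Proposition \ref{symmetric}.

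Let $\delta\leq g-4$, so that $V^\circ=V_\delta(X_s,L_s)$ by Theorem \ref{irreducible}. We may assume $\delta\geq1$. By \eqref{extension} and part (1), it suffices to find a loop, based at any point of the Severi variety, that exchanges the two branches of one node and fixes all other points of $Z$.

We take a curve \eqref{limit} with $k=2$ and $(n_1,n_2)=(\delta,2)$, in which $C_1$ and $C_2$ are nodal curves of geometric genus $1$ as in Lemma \ref{real}. They have $\delta-1$ nodes and one node, respectively, and assigning all of them makes the curve admissible. We choose $t_2$ close to a nodal fiber, so that Lemma \ref{real}(ii) applies to $C_2$. We then let $t_2$ turn twice around this fiber, keeping the rest of the curve fixed. As in the proof of Lemma \ref{first}, the monodromy acts on the normalization of $C_2$ by the shear \eqref{shear}. It exchanges the points $(0,\frac12)$ and $(\frac12,\frac12)$, which correspond to the two branches of the node of $C_2$. The other points of $Z$ are fixed, and part (2) follows.
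\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The fundamental group of the stack $\mathcal M_g^\delta$ is $\Mod(C)$, and $\rho$ is induced by the classifying map. The covering space in (1) is therefore connected. Being smooth, it is irreducible.

The condition in (2) is necessary because all curves in $|L|$ are integral. Conversely, it forces $k\leq h$. By Proposition \ref{known} and Theorem \ref{irreducible}, some system of $k$ curves with connected complement is then contracted by a degeneration of $C$. The group $\PMod(\Sigma,Z)$ acts transitively on such systems, and (2) follows.

If (3) fails, one and the same nontrivial relation holds over the whole irreducible variety of curves with an ordering of $Z$. On each $\Sigma$ we then have a meromorphic section $\theta$ of some power $\omega_\Sigma^{\otimes m}$, unique up to a scalar, whose divisor is supported on $Z$. Either $m$ or this divisor is nonzero.

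For an oriented simple closed curve $c\subset\Sigma\setminus Z$, let $\mathrm w(c)$ be the winding number of the function obtained by evaluating $\theta$ on the tangent vector of $c$. It is invariant under monodromy and changes sign with the orientation. As $\PMod(\Sigma,Z)$ is transitive on oriented nonseparating curves, $\mathrm w$ vanishes on all of them. For every subsurface $N\subset\Sigma$, the argument principle gives
$$
\sum_{c\subset\partial N}\mathrm w(c)=m\,\chi(N)+\sum_{x\in Z\cap N}\operatorname{ord}_x\theta .
$$
We apply this to subsurfaces with nonseparating boundary curves. An annulus containing a single point $x$ of $Z$ gives $\operatorname{ord}_x\theta=0$, and a pair of pants disjoint from $Z$ gives $m=0$. This is a contradiction.
\end{proof}

\end{document}
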